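# Fast pattern interfaces in a thermocapillary thin film without centre manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hilder and Jansen constructed fast modulating fronts between the conduction state, rolls, squares, hexagons and mixed modes in a quasilinear long-wave model of Bénard–Marangoni convection. We give a short, self-contained proof of their theorem, covering every front in their list. One estimate for a 2×2 symbol and the contraction principle replace spatial dynamics and centre manifold theory. The sign conditions previously checked numerically are proved by hand.

## 1. Introduction

The model of Shklyaev, Alabuzhev and Khenner [SKA, SAK] for the height $h$ and temperature $\theta$ of a heated film is

$$
\begin{aligned}
&\partial_t h+\nabla\cdot j=0,\qquad j=\tfrac{h^3}{3}\nabla(\Delta h-gh)+M\tfrac{h^2}{2}\nabla(h-\theta),\\
&h\partial_t\theta-\nabla\cdot(h\nabla\theta)+\tfrac12|\nabla h|^2+\beta(\theta-h)-j\cdot\nabla(\theta-h)\\
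&\qquad\qquad+\nabla\cdot\Big(\tfrac{h^4}{8}\nabla(\Delta h-gh)+M\tfrac{h^3}{6}\nabla(h-\theta)\Big)=0,
\end{aligned}\tag{1}
$$

where $\mathbf x=(x,y)\in\mathbb R^2$. Put $U=(h-1,\theta-1)$. A *modulating front* is a solution $U=V(x-ct,\mathbf x)$ such that $V$ is periodic in its second argument and tends to stationary patterns as its first argument tends to $\pm\infty$.

**Previous results.** For Swift–Hohenberg equations, such fronts were constructed by Collet and Eckmann [CE], by Eckmann and Wayne [EW], and in two dimensions by Doelman, Sandstede, Scheel and Schneider [DSSS]. The existence theorem for (1) is due to Hilder and Jansen [HJ, Theorems 5.11 and 5.13]. I know of no other proof. Their later paper [HJ2] treats slow fronts in a semilinear equation, again by centre manifolds.

The proof in [HJ] solves (1) for the highest derivatives in $x-ct$, which gives an ill-posed system with infinitely many 6×6 blocks. It analyses their spectrum and algebraic multiplicities, applies a centre manifold theorem, and transfers the reduction back to (1) to recover the conservation law. The inequality $K_2<K_0$ below and the signs of the eigenvalues at the mixed mode are obtained numerically.

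**What is new.** The theorem is that of [HJ]; the contribution is a simpler proof. We treat a fast front as a perturbation of a heteroclinic orbit of the *time* evolution on the period cell, with local time $t-x/c$.

- The only linear estimate for the PDE concerns the original 2×2 symbol (Lemma 3). It controls every derivative in (1), so quasilinearity needs no extra work.
- One contraction, in an algebra of paths with limits, reduces both the front and its end states (Proposition 4).
- Every required orbit starts at a source or ends at a sink, modulo translations. One lemma therefore continues them all (Lemma 5).
- The hexagonal coefficients are computed in closed form (Lemma 1), so no numerics or computer algebra are needed.

We quote only textbook facts: Plancherel's theorem in a strip, the Sobolev algebra property, the contraction principle, stability of surjective Fredholm operators, and elementary planar dynamics.

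Several devices are borrowed. Adding a projection to make an operator invertible is Schmidt's lemma [VT]. Fourier multipliers replace centre manifolds in Scheel and Tao's work on spikes [ST]. Section 5 uses a far-field/core ansatz as in [LS]. The phase portraits are those of [DSSS, HJ], and the integrated conservation law also appears in [HJ].

## 2. Statement

### The instability

On modes $e^{ik\cdot\mathbf x}$ with $z=|k|^2$, the linearisation $\partial_tU=LU$ of (1) has symbol

$$
\hat L(z)=\begin{pmatrix}-\frac13z(z+g)+\frac M2z&-\frac M2z\\[2pt]-\frac18z(z+g)+\frac M6z+\beta&-(1+\frac M6)z-\beta\end{pmatrix}.
$$

Its characteristic polynomial is $\lambda^2+d_1(z)\lambda+d_0(z)$, where

$$
d_1=\beta+\tfrac z3(z+g+3-M),\qquad d_0=\tfrac z{144}\big[48(z+\beta)(z+g)-Mz(z+g+72)\big].
$$

Let $g>0$ and $0<\beta<72$. The function $\frac{48(z+\beta)(z+g)}{z(z+g+72)}$ tends to $\infty$ as $z\downarrow0$, and to $48$ from below as $z\to\infty$. It therefore has a minimum $M_*<48$ at some $z_*=k_*^2>0$.

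From now on $L,d_0,d_1$ are evaluated at $M=M_*$. The quadratic in brackets then has a double root, so

$$
d_0(z)=\tfrac{48-M_*}{144}\,z(z-z_*)^2.\tag{2}
$$

The Turing regime $\Omega$, called $\Omega_m$ in [HJ], is the open set of such $(\beta,g)$ for which

$$
d_1(z)>0\quad\text{for all }z\ge0.\tag{3}
$$

There $0$ is a simple eigenvalue of $\hat L(z_*)$. Its derivative with respect to $M$ is

$$\kappa=\frac{z_*^2(z_*+g+72)}{144\,d_1(z_*)}>0.$$

Let $\varphi$ be its eigenvector with first component $1$.

### The amplitude equations

Let $\Gamma$ be the lattice generated by $k_1=k_*(1,0)$ together with

- $k_2=k_*(0,1)$ in the *square case*;
- $k_{2,3}=\frac{k_*}2(-1,\pm\sqrt3)$ in the *hexagonal case*.

*Periodic* means having a Fourier series over $\Gamma$. We write $\mathbb T$ for the period torus and $\langle\cdot\rangle$ for the mean over it.

For $|k|=k_*$, let $P_k$ be the spectral projection of $\hat L(z_*)$ onto $\varphi$. Put $P_k=0$ for all other $k$, including $k=0$. The multiplier $P=(P_k)$ has range

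$$
a=v\varphi,\qquad v=\sum_n A_ne^{ik_n\cdot\mathbf x}+\text{c.c.}
$$

For time-independent $U$, expand minus the left side of (1) as

$$LU+(M-M_*)L'U+Q(U,U)+C(U,U,U)+\cdots,$$

with $Q,C$ symmetric. Let $w=w(a)$ be the unique solution of

$$
Lw+(1-P)Q(a,a)=0,\qquad Pw=0,\qquad\langle w_1\rangle=0.\tag{4}
$$

It exists because the first component of $Q$ has mean zero.

We have $PL'a=\kappa a$. By Euclidean symmetry, the $A_1$-components of the other projected terms are as follows.

| | $PQ(a,a)$ | $P\big(2Q(a,w)+C(a,a,a)\big)$ |
|---|---|---|
| square | $0$ | $(K_0\lvert A_1\rvert^2+K_1\lvert A_2\rvert^2)A_1$ |
| hexagonal | $N\bar A_2\bar A_3$ | $\big(K_0\lvert A_1\rvert^2+K_2(\lvert A_2\rvert^2+\lvert A_3\rvert^2)\big)A_1$ |

This defines the real coefficients $N,K_0,K_1,K_2$ of [HJ]. Another real normalisation of $\varphi$ multiplies $N$ by a nonzero factor and each $K_i$ by its square, which does not affect the proof.

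**Lemma 1.** *For each $g\in(10,18)$ there is exactly one $\beta(g)$ with $(\beta(g),g)\in\Omega$ and $N=0$. This zero is simple, and there $K_2<K_0<0$.*

The proof is a direct calculation, given in Section 7.

Fix $c>0$ and $M_0\neq0$, and set $M=M_*+\varepsilon^2M_0$ and $\mu=M_0\kappa$.

- In the square case, fix $(\beta,g)\in\Omega$.
- In the hexagonal case, fix $g\in(10,18)$ and $N_0>0$, and take $\beta$ near $\beta(g)$ with $N=\varepsilon N_0$. Then $\beta=\beta(g)+O(\varepsilon)$. Below, $\mu,K_0,K_2$ denote the values at $\beta(g)$.

We work with functions even in $y$. Let $\mathcal K$ be the corresponding part of the range of $P$. It has coordinates $A=A_1\in\mathbb C$ and either $B=A_2\in\mathbb R$ (square) or $B=A_2=A_3\in\mathbb C$ (hexagonal). The amplitude equation $a'=F(a)$ on $\mathcal K$ is, respectively,

$$
A'=(\mu+K_0|A|^2+K_1B^2)A,\qquad B'=(\mu+K_1|A|^2+K_0B^2)B,\tag{5}
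$$

$$
\begin{aligned}
A'&=\mu A+N_0\bar B^2+(K_0|A|^2+2K_2|B|^2)A,\\
B'&=\mu B+N_0\bar A\bar B+\big(K_2|A|^2+(K_0+K_2)|B|^2\big)B.
\end{aligned}\tag{6}
$$

For (6), put

$$
A_*=\frac{N_0}{K_0-K_2},\quad \mu_0=\frac{N_0^2}{4(K_0+2K_2)},\quad \mu_1=-K_0A_*^2,\quad\mu_2=-(2K_0+K_2)A_*^2 .
$$

Then $\mu_0<0<\mu_1<\mu_2$. We use the following real equilibria, whenever they exist.

- Conduction: $T=(0,0)$.
- Rolls: $R=(\sqrt{-\mu/K_0},0)$.
- Squares: $S=\sqrt{-\mu/(K_0+K_1)}\,(1,1)$.
- Hexagons: $H_\pm=(\alpha_\pm,|\alpha_\pm|)$ for $\mu>\mu_0$, where $\alpha_-<\alpha_+$ solve $\mu+N_0\alpha+(K_0+2K_2)\alpha^2=0$. They are up-hexagons if $\alpha>0$ and down-hexagons if $\alpha<0$.
- Mixed modes: $X=(A_*,B_*)$ for $\mu>\mu_1$, where $B_*=\sqrt{(\mu-\mu_1)/|K_0+K_2|}$. At $\mu=\mu_2$ we have $X=H_+$.

A *pattern of type $a_\star$* is a periodic stationary solution $U=\varepsilon a_\star+O(\varepsilon^2)$ with $\langle h\rangle=1$ that is invariant under all isometries of $\mathbb T$ fixing $a_\star$. We use the same name for its translates.

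**Theorem 2.** *For each arrow $a_-\to a_+$ in the table below and all sufficiently small $\varepsilon>0$, system (1) has a classical modulating front $U=V(x-ct,\mathbf x)$ in which a pattern of type $a_+$ invades a pattern of type $a_-$. That is, $V(\xi,\cdot)$ converges exponentially to a pattern of type $a_\pm$ as $\xi\to\mp\infty$. Moreover,*

$$
V(\xi,\cdot)=\varepsilon a^0(-\varepsilon^2\xi/c)+O(\varepsilon^2)
$$

*uniformly in $\xi$, where $a^0$ is an orbit of $a'=F(a)$ from $a_-$ to $a_+$. Both statements hold in $H^\ell(\mathbb T)$ for any prescribed $\ell\ge2$.*

| Lattice | Conditions | Fronts |
|---|---|---|
| square | $\mu K_0<0$ | $T\to R$ if $\mu>0$; $R\to T$ if $\mu<0$ |
| square | $\mu(K_0+K_1)<0$ | $T\to S$ if $\mu>0$; $S\to T$ if $\mu<0$ |
| square | both of the above | $R\to S$ if $K_1>K_0$; $S\to R$ if $K_1<K_0$ |
| hexagonal | $\mu_0<\mu<0$ | $H_-\to T$, $H_-\to H_+$ |
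| hexagonal | $\mu>0$ | $T\to R$, $T\to H_+$, $T\to H_-$ |
| hexagonal | $0<\mu<\mu_1$ | $R\to H_+$ |
| hexagonal | $0<\mu<\mu_2$ | $H_-\to H_+$ |
| hexagonal | $\mu_1<\mu<\mu_2$ | $X\to R$, $X\to H_+$ |
| hexagonal | $\mu>\mu_2$ | $H_+\to X$, $H_-\to X$ |
| hexagonal | $\mu>\mu_1$ | $T\to X$ |

This is the full list of [HJ, Theorems 5.11 and 5.13]. Three points help in comparing the statements.

1. The existence condition $\mu>\mu_0$ for hexagons is stated there in the preceding text.
2. Our notion of periodicity is the one used in their proof. The hexagonal periods displayed in their theorem should be doubled.
3. Their introductory Theorem 1.4 interchanges the last two sign conditions of Theorem 5.11. We follow the latter.

## 3. The linear estimate

We look for $U=U(s,p)$, where $s=\varepsilon^2(t-x/c)$ and $p=\mathbf x\in\mathbb T$. Thus

$$
\partial_t=\varepsilon^2\partial_s,\qquad\nabla=\nabla_p-c^{-1}\varepsilon^2(\partial_s,0).
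$$

Estimates in Sections 3 and 4 are locally uniform in $(\beta,g)\in\Omega$. This covers the dependence of $\beta$ and $\mathbb T$ on $\varepsilon$ in the hexagonal case.

### Removing the conserved mode

Replace the first equation of (1) by

$$
\partial_th+\nabla\cdot j+I=0,\qquad I(s)=\langle h-1-j_1/c\rangle.\tag{7}
$$

The mean of (7) is $\varepsilon^2I'+I=0$. If $I$ is bounded on $\mathbb R$, then $I=0$ and the original equation holds.

Let $JU$ be the list consisting of $\partial_tU$, of $\nabla^\alpha U_1$ for $|\alpha|\le4$, and of $\nabla^\alpha U_2$ for $|\alpha|\le2$. The modified system has the form

$$
\Lambda U=\mathcal N(JU).\tag{8}
$$

Here $\Lambda$ is the linear part at $M=M_*$, and $\mathcal N$ is a polynomial built from products and means.

Write $\lambda$ for $\varepsilon^2\partial_s$. On the Fourier mode $k\in\Gamma$, the symbol of $\Lambda$ is

$$
\Lambda(\lambda,k)=\lambda-\hat L(q\cdot q),\qquad q=k+(i\lambda/c,0),
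$$

except that for $k=0$ its first row is multiplied by $(1+\lambda)/\lambda$. That row is still polynomial in $\lambda$, and equals $(1,0)$ at $\lambda=0$.

Call a symbol $m(\lambda,k)$ *admissible* if it is holomorphic and bounded on a strip $|\operatorname{Re}\lambda|<\delta$, uniformly in $k$. Write $m_0=m(0,\cdot)$.

**Lemma 3.** *Let $E=(\Lambda+P)^{-1}$ and $\Pi=\lambda P\Lambda^{-1}$. Then $JE$ and $\Pi$ are admissible, and $\Pi_0=PE_0=E_0P=P$.*

*Proof.* Let $\lambda=i\tau$ with $\tau$ real. Then $q$ is real and $z=q\cdot q\ge0$. Put

$$W_1=1+|\tau|+z^2,\qquad W_2=1+|\tau|+z.$$

We claim that

$$
|\det(\Lambda+P)|\gtrsim W_1W_2.\tag{9}
$$

We have

$$|\det(i\tau-\hat L(z))|^2=\tau^4+(d_1^2-2d_0)\tau^2+d_0^2.$$

For large $z$ we have $d_1\asymp z^2$, and $d_0\asymp z^3$ by (2). Hence $|\det\Lambda|\gtrsim W_1W_2$ when $|\tau|+z$ is large; the extra factor at $k=0$ has modulus at least one. Adding $P$ changes the determinant by $O(W_1+W_2)$, so (9) holds in this region.

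The remaining $(\tau,k)$ form a compact set, on which it suffices that the determinant is nonzero.

- If $k\ne0$ and $\tau\neq0$, its imaginary part is $\tau(d_1+\operatorname{tr}P_k)\ne0$, by (3).
- If $k\neq0$ and $\tau=0$, it equals $d_0(|k|^2)>0$ for $|k|\neq k_*$, and $d_1(z_*)>0$ for $|k|=k_*$.
- If $k=0$, it equals $(1+\lambda)(\lambda+d_1+d_0/\lambda)$, where $d_0=O(\lambda^2)$. The second factor has real part $d_1>0$.

This proves (9).

Let $W=\operatorname{diag}(W_1,W_2)$. The $i$th columns of $\Lambda+P$ and of $J$ are $O(W_i)$. By (9) and Cramer's rule, $(\Lambda+P)W^{-1}$ has a bounded inverse on the imaginary axis. The same column bounds hold for these symbols and their $\lambda$-derivatives at $\lambda=\sigma+i\tau$ with $|\sigma|\le1$. A Neumann series therefore extends the bound on the inverse to a strip. Hence $JE=(JW^{-1})(WE)$ is admissible.

The symbol $\Pi$ vanishes unless $|k|=k_*$. For those finitely many $k$, (2) gives $d_0(q\cdot q)=O(\lambda^2)$, and

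$$
\Pi=\frac{P_k\operatorname{adj}\Lambda}{\lambda+d_1+d_0/\lambda}.
$$

The numerator has degree at most four in $\lambda$. The denominator is a polynomial of degree five, with real part $d_1>0$ on the imaginary axis. So $\Pi$ is admissible.

At $\lambda=0$ and $|k|=k_*$ we have $\Lambda=d_1(1-P_k)$ and $\operatorname{adj}\Lambda=d_1P_k$. This gives the stated identities. ∎

### Paths with limits

Fix $\eta>0$. Let $L^2_\eta$ have the norm $\|e^{\eta|s|}f\|_{L^2}$, and let $H^n_\eta$ be the corresponding Sobolev spaces. Define $Y$ to be the space of paths $f:\mathbb R\to H^\ell(\mathbb T)$ with

$$
\|f\|_Y=\sup_s\|f(s)\|_{H^\ell}+\|f'\|_{L^2_\eta(\mathbb R;H^\ell)}<\infty,
$$

and let $Y^1=\{f\in Y:f'\in Y\}$. By the product rule, both are Banach algebras. Each $f\in Y$ converges exponentially to limits $f_\pm$ as $s\to\pm\infty$. We use the same notation for vector-valued paths.

Let $m$ be admissible and $\varepsilon^2\eta<\delta$. By Plancherel's theorem on the lines $\operatorname{Re}\lambda=\pm\varepsilon^2\eta$, the multiplier $m(\varepsilon^2\partial_s,k)$ is bounded on $L^2_\eta(\mathbb R;H^\ell)$, uniformly in $\varepsilon$. Extend it to $Y$ by

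$$
(m_\varepsilon f)(s)=m_0f_-+\int_{-\infty}^s m(\varepsilon^2\partial_s,k)f'.
$$

These operators are uniformly bounded on $Y$. Evaluating the Fourier transform of the integrand at zero gives

$$
(m_\varepsilon f)_\pm=m_0f_\pm.\tag{10}
$$

The usual rules for composing multipliers with each other and with derivatives remain valid. In each rule, both sides have the same $s$-derivative and the same limit at $-\infty$, as distributions.

By Schwarz's lemma, $\tilde m=(m-m_0)/\lambda$ is admissible. For $f\in Y^1$ we have $m_\varepsilon f-m_0f=\varepsilon^2\tilde m_\varepsilon f'$, and hence

$$
\|m_\varepsilon f-m_0f\|_Y\le C\varepsilon^2\|f\|_{Y^1}.\tag{11}
$$

The operators $E_\varepsilon$ and $\Pi_\varepsilon$, and the map $U\mapsto\mathcal N(JU)$, preserve real-valued functions even in $p_2$. We take all unknowns in this class.

## 4. Reduction

**Proposition 4.** *Let $\mathcal B$ be any ball about $0$ in the space of $\mathcal K$-valued paths in $Y^1$. For small $\varepsilon$ there are $C^1$ maps $U_\varepsilon,\mathcal F_\varepsilon:\mathcal B\to Y$, the second $\mathcal K$-valued, with the following properties.*

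1. *If $a'=\mathcal F_\varepsilon[a]$, then $U_\varepsilon[a]$ is a classical solution of (1), with $I=0$.*
2. *$U_\varepsilon[a]=\varepsilon a+O(\varepsilon^2)$ and $\mathcal F_\varepsilon[a]=F(a)+O(\varepsilon)$ in $C^1(\mathcal B,Y)$.*
3. *Both maps send $0$ to $0$ and constant paths to constant paths. They commute with taking limits as $s\to\pm\infty$, and with translations in $p_1$.*
4. *If $a$ is constant and has real amplitudes, then $U_\varepsilon[a]$ and $\mathcal F_\varepsilon[a]$ have all the symmetries of $a$.*

*Proof.* Consider the following equation for $b\in Y$:

$$
b=a+\varepsilon^{-1}\mathcal N(\varepsilon Z),\qquad Z=(JE)_\varepsilon b.\tag{12}
$$

Since $Y$ is an algebra,

$$
\mathcal N(\varepsilon Z)=\varepsilon^2\mathcal N_2(Z,Z)+\varepsilon^3\mathcal N_3(Z)+O(\varepsilon^4)\tag{13}
$$

in $C^1$ on bounded sets. Here $\mathcal N_2$ is symmetric bilinear, and $\mathcal N_3$ consists of the cubic terms and the linear term proportional to $M_0$.

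By Lemma 3, the right side of (12) is therefore a contraction on a fixed large ball, with Lipschitz constant $O(\varepsilon)$. Its fixed point satisfies $b=a+O(\varepsilon)$ in $C^1(\mathcal B,Y)$. Define

$$
U=U_\varepsilon[a]=\varepsilon E_\varepsilon b,\qquad f=\mathcal N(JU),\qquad\mathcal F_\varepsilon[a]=\varepsilon^{-3}\Pi_\varepsilon f.
$$

*Property 1.* We have $U=E_\varepsilon(\varepsilon a+f)$, so $(\Lambda+P)U=\varepsilon a+f$. To obtain (8), we must show that $PU=\varepsilon a$.

The symbols satisfy

$$PE(\Pi+\lambda)=PE(P+\Lambda)\lambda\Lambda^{-1}=\Pi.$$

Using $\varepsilon^3a'=\Pi_\varepsilon f$, we get

$$
\varepsilon^2(PU)'=(PE)_\varepsilon(\varepsilon^3a')+(\lambda PE)_\varepsilon f=\Pi_\varepsilon f=\varepsilon^3a'.
$$

Since $a'\to0$ at $-\infty$, (10) gives $Pf_-=0$, and then $PU_-=\varepsilon a_-$. Thus $PU=\varepsilon a$.

Finally, $JU\in Y$ is bounded and continuous. So $I=0$ and the solution is classical.

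*Property 2.* Let $J_0$ denote $J$ with $\partial_s$ set to zero. On jets of this form, the terms of (13) are those of Section 2, apart from the mean flux in (7). That extra term lies in the mode $k=0$, which $P$ annihilates.

Moreover, $\mathcal N_2(J_0a,J_0a)=Q(a,a)$ exactly. Indeed, the quadratic part of $j$ at $a=v\varphi$ is a multiple of $v\nabla v$, which has mean zero.

By (4) and the definition of $E$,

$$
E_0a=a,\qquad E_0Q(a,a)=w(a)+PQ(a,a)=w(a)+O(\varepsilon).
$$

All error terms below are in $C^1(\mathcal B,Y)$. From $b=a+O(\varepsilon)$ and (11), we get $Z=J_0a+O(\varepsilon)$. Then (12) gives

$$b=a+\varepsilon Q(a,a)+O(\varepsilon^2).$$

Both explicit terms lie in $Y^1$, so (11) yields

$$Z=J_0\big(a+\varepsilon w(a)\big)+O(\varepsilon^2).$$

This contains the expansion of $U_\varepsilon$. Inserting it in (13) gives

$$
\varepsilon^{-3}f=\varepsilon^{-1}Q(a,a)+2\mathcal N_2(J_0a,J_0w)+\mathcal N_3(J_0a)+O(\varepsilon).
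$$

Again the explicit terms lie in $Y^1$. Applying (11) to $\Pi$ gives

$$
\mathcal F_\varepsilon[a]=\varepsilon^{-1}PQ(a,a)+P\big(M_0L'a+2Q(a,w)+C(a,a,a)\big)+O(\varepsilon)=F(a)+O(\varepsilon).
$$

*Property 3.* Every operation in the construction has these properties, by (10), and the fixed point is unique.

*Property 4.* Real amplitudes mean that $a$ is invariant under $p\mapsto-p$. On constant paths with this symmetry, the mean flux vanishes. All remaining operations commute with the isometries of $\mathbb T$. Thus iterating (12) from $b=a$ preserves every symmetry of $a$. ∎

## 5. Persistence of heteroclinic orbits

Translation by $\sigma/k_*$ in $p_1$ acts on $\mathcal K$ as a linear group $e^{\sigma\Theta}$. It sends $(A,B)$ to $(e^{i\sigma}A,B)$ in the square case, and to $(e^{i\sigma}A,e^{-i\sigma/2}B)$ in the hexagonal case.

Call an equilibrium $a_\star$ a *sink modulo translations* if all eigenvalues of $DF(a_\star)$ on $\mathcal K$ have negative real part, apart from one algebraically simple zero eigenvalue when $\Theta a_\star\ne0$. Define *source modulo translations* in the same way, with positive real parts.

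The moving frame breaks the reflection $x\mapsto-x$, so we do not assume that the amplitudes stay real along the front. We allow a small translation of one end state instead.

**Lemma 5.** *Let $a^0$ solve $a'=F(a)$ and converge exponentially to $a_\pm$ as $s\to\pm\infty$. Take $\eta$ small and $\mathcal B$ large. Assume that:*

- *(a) there are constants $a_\pm^\varepsilon=a_\pm+O(\varepsilon)$ with $\mathcal F_\varepsilon[a_\pm^\varepsilon]=0$;*
- *(b) modulo translations, $a_+$ is a sink or $a_-$ is a source.*

*Then for small $\varepsilon$ the equation $a'=\mathcal F_\varepsilon[a]$ has a solution $a=a^0+O(\varepsilon)$ in $Y^1$ whose limits are translates of $a^\varepsilon_\pm$.*

*Proof.* The two cases in (b) are exchanged by $s\mapsto-s$, so assume that $a_+$ is a sink modulo translations. Choose $\eta$ smaller than the convergence rates of $a^0$, and smaller than every nonzero $|\operatorname{Re}\nu|$ with $\nu$ an eigenvalue of $DF(a_\pm)$.

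Let $\chi$ be smooth, equal to $0$ for $s\le0$ and to $1$ for $s\geq1$. For $(u,\sigma)\in H^2_\eta(\mathbb R;\mathcal K)\times\mathbb R$, put

$$
a=a^0+u+(1-\chi)(a_-^\varepsilon-a_-)+\chi\,(e^{\sigma\Theta}a_+^\varepsilon-a_+),\qquad
\Phi_\varepsilon(u,\sigma)=a'-\mathcal F_\varepsilon[a].
$$

By (a) and property 3, $\Phi_\varepsilon$ takes values in the paths in $Y$ with zero limits. These form the space $H^1_\eta$, as one sees by integrating from $\pm\infty$ and using Young's convolution inequality.

Define $\Phi_0$ in the same way, using $F$ and $a_\pm$. Then $\Phi_0(0)=0$, and $\Phi_\varepsilon=\Phi_0+O(\varepsilon)$ in $C^1$ near $0$. Also

$$
D\Phi_0(0)(u,\sigma)=\mathcal L(u+\sigma\chi\Theta a_+),\qquad\mathcal L=\partial_s-DF(a^0).
$$

We show that this derivative is onto.

On a half-line $(s_0,\infty)$, the operator $\partial_s-DF(a_+):H^1_\eta\to L^2_\eta$ is onto. To solve it, integrate the stable components from $s_0$ and the others from $+\infty$. The bounds do not depend on $s_0$, and the kernel dimension is the number of stable eigenvalues. Surjectivity and the kernel dimension survive small perturbations, so they also hold for $\mathcal L$ when $s_0$ is large. In the same way, $\mathcal L$ is onto on $(-\infty,-s_0)$.

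Given $f\in H^1_\eta$, we thus have solutions $\phi_\pm$ of the linear ODE $\mathcal L\phi=f$, extended to all of $\mathbb R$, with $\phi_\pm\in H^1_\eta(\mathbb R_\pm)$.

By equivariance, $\mathcal L\Theta a^0=0$. By (b) and the dimension count, $\Theta a^0$ and the homogeneous solutions in $H^1_\eta(\mathbb R_+)$ span all homogeneous solutions. Hence, for some $\sigma$,

$$\phi_--\phi_+-\sigma\Theta a^0\in H^1_\eta(\mathbb R_+).$$

Then $u=\phi_--\sigma\chi\Theta a_+$ lies in $H^1_\eta(\mathbb R)$, and the equation puts it in $H^2_\eta$. This proves surjectivity.

Let $\mathcal R$ be a bounded right inverse of $D\Phi_0(0)$. The map $f\mapsto f-\Phi_\varepsilon(\mathcal Rf)$ is a contraction on a ball of radius $C\varepsilon$. Its fixed point gives the required zero of $\Phi_\varepsilon$. ∎

## 6. Proof of Theorem 2

We first find each orbit in the real $(A,B)$-plane, which is invariant under $F$. We then check hypotheses (a) and (b) of Lemma 5.

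### Orbits on lines

The lines $B=0$ and $B=\pm A$ are invariant. On $B=0$ the equation is $A'=A(\mu+K_0A^2)$. On the diagonals it is

$$
A'=A\big(\mu+(K_0+K_1)A^2\big)\quad\text{or}\quad A'=A\big(\mu+N_0A+(K_0+2K_2)A^2\big).
$$

Under the conditions of the table, the zeros are simple and adjacent zeros are joined by orbits. This gives all arrows between $T$ and $R,S,H_\pm$. It also gives $H_-\to H_+$ for $\mu_0<\mu<0$, and $T\to X$ for $\mu=\mu_2$.

### Orbits in sectors

The real systems (5) and (6) are gradient flows for the metrics $dA^2+dB^2$ and $dA^2+2\,dB^2$, respectively. In the remaining cases with $\mu>0$, the potential is coercive and there are finitely many equilibria. Thus every forward orbit converges to an equilibrium, and there are no homoclinic orbits. The origin $T$ is a source. We use the following observation.

> **(∗)** Consider an open sector between adjacent invariant rays. Suppose that the equilibria in its closure are $T$, one sink, and saddles on the boundary. Then $T$ and each of these saddles connect to the sink.

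Indeed, the stable manifold of a boundary saddle is its ray. So every orbit in the open sector tends to the sink. This includes the orbits leaving $T$ and one unstable branch of each saddle.

**Squares.** Let $\mu>0$ and $K_1\ne K_0$, and suppose that $R$ and $S$ exist. The sector $0\le B\le A$ contains only the equilibria $T,R,S$. The eigenvalues are

$$-2\mu,\ (K_1-K_0)A^2\quad\text{at }R,\qquad -2\mu,\ 2(K_0-K_1)A^2\quad\text{at }S.$$

So (∗) gives the stated arrows, each ending at a sink. The case $\mu<0$ follows by reversing $s$, which changes the signs of $\mu,K_0,K_1$. Those arrows start at a source.

**Hexagons.** Put $\nu=K_0-K_2>0$. The real system (6) is

$$
A'=A\rho+\nu(B^2-A^2)(A_*-A),\qquad B'=B\rho,
$$

where $\rho=\mu+N_0A+K_2A^2+(K_0+K_2)B^2$. So $X$ is the only possible equilibrium with $B>0$ off the diagonals. It lies in $0<B<A$ for $\mu_1<\mu<\mu_2$, and in $B>|A|$ for $\mu>\mu_2$.

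The stability types are as follows.

- At $R$, the transverse eigenvalue is $\rho=\nu A(A_*-A)$. So $R$ is a saddle for $0<\mu<\mu_1$ and a sink for $\mu>\mu_1$.
- At $H_\pm$, the identity $(A/B)'=\nu B(1-A^2/B^2)(A_*-A)$ gives the transverse eigenvalue $2\nu\alpha_\pm(\alpha_\pm-A_*)$. The quadratic defining $\alpha_\pm$ takes the value $\mu-\mu_2$ at $A_*$, which lies to the right of its vertex. So $H_+$ is a sink for $\mu_0<\mu<\mu_2$ and a saddle for $\mu>\mu_2$. For $\mu>0$ we have $\alpha_-<0$, so $H_-$ is a saddle.
- At $X$, the Jacobian has determinant $2\nu|K_0+K_2|B_*^2(B_*^2-A_*^2)$. It is self-adjoint for the metric above and has the negative diagonal entry $2(K_0+K_2)B_*^2$. So $X$ is a saddle for $\mu_1<\mu<\mu_2$ and a sink for $\mu>\mu_2$.

Applied to $0<B<A$, (∗) gives $R\to H_+$ for $0<\mu<\mu_1$. Applied to $B>|A|$, it gives $H_-\to H_+$ for $0<\mu<\mu_2$, and $T,H_+,H_-\to X$ for $\mu>\mu_2$.

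It remains to treat $X$ when $\mu_1<\mu<\mu_2$. The connected set $\{0\le B\le A\}\setminus\{T\}$ is the disjoint union of the basins of $R$ and $H_+$ in it, which are relatively open, and the stable manifold $W^s$ of $X$.

A small arc around $T$ joins the two basins, so it meets $W^s$. This gives $T\to X$.

Suppose that both unstable branches of $X$ tended to the same sink. Every orbit near the saddle $X$ either lies in $W^s$ or follows one of these branches. So the union of $W^s$ and that sink's basin would be open, contradicting connectedness. Hence $X\to R$ and $X\to H_+$.

We have now found every orbit in the table. Each converges exponentially, because both its ends are hyperbolic within the line or plane in which it was constructed.

### Hypothesis (b)

Every orbit found starts at a planar source or ends at a planar sink. We check that these are sources or sinks in $\mathcal K$ modulo translations.

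At $T$ we have $DF=\mu\,\mathrm{Id}$. At $R$ and $S$ in the square case, the only additional direction is the translation direction $\Theta a_\star$.

In the hexagonal case, the nonzero equilibria to be checked are planar sinks with $A>0$ and $\rho\le0$. At such a point $DF$ preserves the plane of imaginary amplitudes. There it has the null vector $\Theta a_\star$ and trace

$$
(\mu+K_0A^2+2K_2B^2)+(\rho-2N_0A)=-\frac{N_0B^2}{A}+\rho-2N_0A<0.
$$

Thus (b) holds.

### Hypothesis (a)

Each of the following subspaces of $\mathcal K$ is the fixed space of a group of symmetries:

- the real plane, fixed by $p\mapsto-p$;
- its line $B=0$, fixed also by translations in $p_2$;
- its line $B=A$, fixed also by rotation through $\pi/2$ or $\pi/3$;
- in the hexagonal case its line $B=-A$, which is the image of $B=A$ under $e^{2\pi\Theta}$.

By property 4, $\mathcal F_\varepsilon$ maps constants in each subspace into that subspace.

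The equilibria $R,S,H_\pm$ are simple zeros of $F$ on their lines. For $\mu\neq\mu_2$, $X$ is a nondegenerate zero in the plane. By property 2, each continues to a locally unique zero $a_\star^\varepsilon=a_\star+O(\varepsilon)$ of $\mathcal F_\varepsilon$ in its subspace. For $T$, take $a_\star^\varepsilon=0$. Thus (a) holds.

### Conclusion

By Proposition 4, $U_\varepsilon[a_\star^\varepsilon]$ is a pattern of type $a_\star$. Its mean height is $1$ because $I=0$ and $\langle j_1\rangle=0$.

It is the only such pattern up to translation, so it is the usual bifurcating one. Indeed, any stationary $U$ with these properties gives a fixed point $b=\varepsilon^{-1}(\Lambda_0+P)U$ of (12) with $a=\varepsilon^{-1}PU$, and then $\mathcal F_\varepsilon[a]=0$.

Let $a$ be the path given by Lemma 5, and set

$$V(\xi,p)=U_\varepsilon[a](-\varepsilon^2\xi/c,p).$$

Properties 1–3 give a classical solution with the required expansion and limits. This proves Theorem 2, given Lemma 1. ∎

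## 7. Proof of Lemma 1

In this section $M=M_*$ and $z=z_*$. Put

$$G=g+z,\qquad\zeta=z/G,\qquad\omega=\frac{2G}{3M}.$$

Then $\varphi=(1,1-\omega)$. Evaluating the quadratic factor of (2) at $-g$ and at $0$ gives

$$
\omega=\frac gG+\frac G{72},\qquad\beta\omega=z\zeta.\tag{14}
$$

In particular $\beta=72z^2/\big(72g+(g+z)^2\big)$. For fixed $g$, this is a diffeomorphism from $z\in(0,\infty)$ onto $\beta\in(0,72)$.

**The projection.** Let $\mathcal E_1,\mathcal E_2$ be the stationary left sides of (1), and put $\psi=h-\theta$. The last flux in (1) equals $\frac38hj-\frac M{48}h^3\nabla\psi$. Hence $\mathcal E=\mathcal E_2-(\frac38+\frac3G)\mathcal E_1$ is

$$
\begin{aligned}
\mathcal E={}&-h\Delta h-\tfrac12|\nabla h|^2-\beta\psi+\nabla\cdot\Big[\big(h-\tfrac M{48}h^3\big)\nabla\psi-\tfrac3Gj\Big]\\
&+j\cdot\nabla\psi+\tfrac38\nabla\cdot\big((h-1)j\big).
\end{aligned}\tag{15}
$$

By (14), the linear part of $\mathcal E$ vanishes on the critical modes $|k|=k_*$. Thus $(-\frac38-\frac3G,1)$ is a left null vector of $\hat L(z)$. Its product with $\varphi$ is $-D$, where

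$$D=\omega+\tfrac3G-\tfrac58.$$

Here $D\neq0$, since the eigenvalue is simple. Consequently $-P(\mathcal E_1,\mathcal E_2)$ equals $D^{-1}\varphi$ times the critical part of $\mathcal E$.

Write $U=v\varphi+w$ as

$$h=1+v+u_2,\qquad\psi=\omega(v+\psi_2),$$

where $\Delta v=-zv$ and $u_2,\psi_2$ are quadratic in $v$. Superscripts denote the order in $v$. Expanding the flux gives $j^{(1)}=0$ and

$$
j^{(2)}=\tfrac13\nabla\big[(\Delta-g)u_2+G(\psi_2-\tfrac12v^2)\big],\qquad
j^{(3)}=-\tfrac G3\big[v\nabla\psi_2+u_2\nabla v-v^2\nabla v\big].
$$

**The quadratic coefficient.** Use $|\nabla v|^2=\frac12\Delta(v^2)+zv^2$. The terms of $\mathcal E^{(2)}$ not involving $u_2,\psi_2$ are

$$\tfrac z2v^2+\tfrac12\big(\omega-\tfrac G{24}+\tfrac12\big)\Delta(v^2).$$

The $k_1$-coefficient of $v^2$ is $2\bar A_2\bar A_3$, so

$$
N=\frac zD\Big(\frac12+\frac G{24}-\omega\Big)=\frac zD\Big(\frac12+\frac G{36}-\frac gG\Big).
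$$

The last bracket has positive derivative in $G$, and vanishes exactly when $36g=G(G+18)$. For $10<g<18$ this gives

$$
12<G<18,\qquad\zeta=\frac{18-G}{36},\qquad\omega=\frac12+\frac G{24},\qquad D>0.
$$

Also $M=16G/(12+G)<10<g$, so (3) holds. This proves that $N$ has a unique zero in $\Omega$, and that the zero is simple. From now on we work at this zero.

**The correction $w$.** Since $N=0$, equation (4) says that $\nabla\cdot j^{(2)}=0$ and $\mathcal E^{(2)}=0$. As $j^{(2)}$ is the gradient of a periodic function, it vanishes. So the second line of (15) is of fourth order, and $\mathcal E^{(2)}=0$ becomes

$$
-\Delta u_2+(1-\zeta)\Delta\psi_2-z\zeta\psi_2+\tfrac z2v^2=0.
$$

Split $v^2=\pi_0+\pi_1+\pi_3+\pi_4$, where $\Delta\pi_r=-rz\pi_r$. Put $u_2=\sum m_r\pi_r$ and $\psi_2=\sum n_r\pi_r$. Then $m_0=0$ by (4), and the two equations read

$$
\big(r-(r-1)\zeta\big)n_r=rm_r+\tfrac12,\qquad n_r=\big(1+(r-1)\zeta\big)m_r+\tfrac12,
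$$

the second for $r\neq0$ only. Hence

$$
n_1-m_1=\tfrac12,\qquad m_r=n_r=-\frac1{2(r-1)\zeta}\quad(r=3,4).
$$

**The cubic coefficients.** With $\gamma=\frac13+\frac G{72}$, formula (15) gives

$$
\mathcal E^{(3)}=-v\Delta u_2-u_2\Delta v-\nabla v\cdot\nabla u_2+\tfrac32\nabla\cdot(v\nabla\psi_2+u_2\nabla v)-\gamma\Delta(v^3).
$$

On the critical modes, $\nabla v\cdot\nabla\pi_r$ agrees with $\frac{rz}2v\pi_r$. So there $\mathcal E^{(3)}$ agrees with

$$
z\Big(\gamma v^3+\sum_rc_rv\pi_r\Big),\qquad c_r=\tfrac{5r-2}4m_r-\tfrac{3r}4n_r .
$$

Explicitly, $c_0=0$, $c_1=-\frac38$ and $c_3=c_4=-\frac1{4\zeta}$.

In the mode $k_1$, the monomial $A_1|A_1|^2$ occurs in $v^3,v\pi_1,v\pi_3,v\pi_4$ with coefficients $3,0,0,1$. The monomial $A_1|A_2|^2$ occurs with coefficients $6,2,2,0$. Therefore

$$
K_0=\frac zD\Big(3\gamma-\frac1{4\zeta}\Big)=\frac{g\,(12-G)}{24D},\qquad
K_2=\frac zD\Big(6\gamma-\frac34-\frac1{2\zeta}\Big)=2K_0-\frac{3z}{4D}.
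$$

Since $G>12$ and $D>0$, we conclude that $K_2<2K_0<K_0<0$. ∎

As a check, these formulas put the sign change of $K_0$ at exactly $g=10$, as observed in [HJ]. They put that of $K_0+K_2$ at $g=3+3\sqrt3\approx8.196$, matching the stability threshold $8.20$ reported in [SKA].
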